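# Normal forms of constrained differential equations with three parameters: a correction and a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jardón-Kojakhmetov and Broer state that every generic constrained differential equation with three parameters is locally topologically equivalent to one of sixteen polynomial normal forms. We show that this is false and that no finite list of germs can replace theirs. We then prove a corrected theorem: away from isolated tangency points, nineteen normal forms suffice. Their vector fields are affine, and constant at the swallowtail and the umbilics. The proof uses cross-sections in place of centre manifolds and formal normal forms.

*Keywords:* constrained differential equations, normal forms, catastrophe theory, moduli.

## 1. Introduction

Consider a slow-fast system whose fast part is a gradient,
$$\varepsilon\dot x=-D_xV(x,\alpha),\qquad \dot\alpha=X(x,\alpha).$$
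Setting $\varepsilon=0$ gives a *constrained differential equation* (CDE). Its solutions follow the minima of $V(\cdot,\alpha)$ and may jump when a minimum degenerates. Takens [2] classified the generic local behaviour for two parameters. The main theorem of Jardón-Kojakhmetov and Broer [1, Theorem 5.1] asserts that sixteen normal forms do the same for three.

**That theorem is false, so it cannot be proved at full strength.** Each of the sixteen forms allows at most one jump per solution. Yet an open set of CDEs has points near which solutions jump arbitrarily often. Some of these points carry a continuous topological invariant, so a longer finite list would also fail (Theorem 5.2).

We prove instead that a finite list holds outside a discrete set of explicit tangency points (Theorem 5.1). This covers every generic swallowtail, hyperbolic umbilic and elliptic umbilic, which are the cases new in [1]. We do not classify the tangency points.

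The method is to match cross-sections of two equations and rescale time along each trajectory. Where jumps occur, the two equations share a section that contains all jumps, and we match it by the identity.

Desingularization and the two-parameter fold and cusp forms are due to Takens [2]. Folded singularities with more slow variables are studied in [4]. The trajectory that reaches a hyperbolic umbilic, and the folded saddles and centres near it, appear in [3]. Equilibria of the desingularized flow at cusps are studied in [5]. Our section lemma is in the spirit of work by Vishik [6] and Katz [7] on flows with boundary. The invariance of our modulus is an argument of Palis [8]; for moduli in piecewise smooth systems see [9].

Section 2 recalls the catastrophes and Section 3 presents the counterexample. Section 4 contains the definitions and the section lemma. Section 5 states and proves both theorems. The standard results we use are listed in the appendix.

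## 2. Elementary catastrophe theory

Write $\alpha=(a,b,c)$ and $X=f_a\partial_a+f_b\partial_b+f_c\partial_c$.

**Theorem 2.1 (Thom; see [10]).** *Let $V$ be a generic three-parameter family. Near a critical point with positive semidefinite Hessian, there are fibre-preserving coordinates in which $V$ is one of the following, plus a function of $\alpha$ and a sum of squares of further variables. These forms are stable under perturbation.*

| Name | $V$ |
|---|---|
| Regular | $\frac12x^2$ |
| Fold | $\frac13x^3+ax$ |
| Cusp, dual cusp | $\pm(\frac14x^4+\frac12ax^2+bx)$ |
| Swallowtail | $\frac15x^5+\frac13ax^3+\frac12bx^2+cx$ |
| Hyperbolic umbilic | $\frac16(x^3+y^3)+axy+bx+cy$ |
| Elliptic umbilic | $\frac16(x^3-3xy^2)+\frac12a(x^2+y^2)+bx+cy$ |

These differ from the potentials of [1] only by rescaling. The further variables vanish at all critical points, and we suppress them.

## 3. A motivating example

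Take the cusp $V=\frac14x^4+\frac12ax^2+bx$ and a smooth field of the form
$$\dot a=1,\qquad \dot b=\mu x+c+O(|a|+|b|+x^2+c^2),\qquad \dot c=O(1).\tag{3.1}$$
This is a van der Pol oscillator whose hysteresis loop shrinks to a point. For $a<0$ put
$$a=-3r^2,\qquad x=r\xi,\qquad c=rw,\qquad s=-\log r.$$
The constraint gives $b=r^3(3\xi-\xi^3)$, and (3.1) becomes
$$(\xi^2-1)\xi_s=q(\xi,w)+O(r),\qquad w_s=w+O(r),\qquad r_s=-r,\tag{3.2}$$
where $q=\xi^3-(3+2\mu)\xi-2w$ and the remainders are smooth.

The minima are the points with $|\xi|\ge1$. Over a fold point $\xi=\pm1$ we have $V_x=(x\mp r)^2(x\pm2r)$. So a solution can jump from $\xi=\pm1$ to $\xi=\mp2$, keeping $r$ and $w$.

If $\mu>\frac12$, then $q(\xi,0)$ has the sign of $-\xi$ for $1\le|\xi|\le2$. For small $(r,w)$, a solution that lands at $\xi=\pm2$ therefore reaches $\xi=\pm1$ in bounded $s$-time and jumps again. Hence **every neighbourhood of the origin contains solutions with arbitrarily many jumps**.

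The example is robust. Up to rescaling $X$ and $c$, the form (3.1) says only that $f_a>0$ and that $f_b$ has a simple zero on the line of cusps. Such a point persists under perturbation of $(V,X)$. The number $\mu$ varies continuously, since $-(\mu+1)$ is the ratio of the non-zero eigenvalues of the field (4.1) below. Finally, $V$ is proper and bounded below on each fibre, so the example is also a CDE in the global sense of [1].

## 4. Constrained differential equations

### 4.1. Definitions

Let $\pi(x,\alpha)=\alpha$ and $H=D_x^2V$, and put
$$S_V=\{D_xV=0\},\qquad M=S_V\cap\{H\ge0\},\qquad B=M\cap\{\det H=0\}.$$
The set $M$ is called $S_{V,min}$ in [1].

**Definition 4.1.** A *solution* is a curve $\gamma$ in $M$, defined on an open interval and having one-sided limits, such that:

- $\pi\gamma$ is continuous, with one-sided derivatives $X(\gamma(t^\pm))$;
- at each discontinuity, or *jump*, a path in the fibre leads from $\gamma(t^-)$ to $\gamma(t^+)$ with $V$ decreasing.

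We set $\gamma(t)=\gamma(t^+)$.

**Definition 4.2.** Two germs of CDEs are *topologically equivalent* if there is a local homeomorphism $h$ of the total spaces such that $h$ and $h^{-1}$ take solutions to solutions, up to increasing changes of time.

A remark in [1] also allows jumps at the endpoints of closed intervals. We do not use that extension. Theorem 5.2 holds with or without it.

For each singular potential of Theorem 2.1, $S_V$ is a smooth 3-manifold in which $M$ is the region above the graph of a continuous function. A homeomorphism germ between two such half-spaces extends to $S_V$ by reflection, and then to the total space as a product. So it suffices to construct equivalences on $M$.

### 4.2. Desingularization

Differentiating the constraint gives $H\dot x=-v$, where $v=(D_\alpha D_xV)X$. The *desingularized field*
$$\overline X=\bigl(-\operatorname{adj}(H)\,v,\ \det(H)\,X\bigr)\tag{4.1}$$
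is smooth and tangent to $S_V$. On $M\setminus B$ it is a positive multiple of the velocity of solutions.

On $B$ we can write $\operatorname{adj}H=uu^T$. Then $\overline X=(-\langle u,v\rangle u,\,0)$, and
$$\overline X\det H=-\langle u,v\rangle\,D_x^3V(u,u,u).\tag{4.2}$$

A *trajectory* is a continuous curve in $M$ whose projection has velocity $X$. Its domain may be any interval or a single point. Assume $X(0)\ne0$. We give each point of $B$ one of four *types*:

- *entry*, if a non-constant trajectory leaves it and none arrives;
- *exit*, if one arrives and none leaves;
- *passing*, if one arrives and one leaves;
- *dead*, if none arrives and none leaves.

A point where (4.2) is non-zero is a *transversal fold*. It is an entry if (4.2) is positive and an exit if (4.2) is negative.

With one fast variable, $\overline X\equiv-v\partial_x$ modulo $H$. So if $v\neq0$ and $\partial_x^{j+2}V$ is the first non-zero derivative of $V$, then the first non-zero derivative of $H$ along $\overline X$ is $(-v)^j\partial_x^{j+2}V$. Thus, when $v\ne0$:

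- a cusp is passing;
- a dual cusp is dead;
- a swallowtail point is an exit if $f_c>0$ and an entry if $f_c<0$.

In every case of Theorem 5.1, the points of $B$ that are not transversal folds project to finitely many $C^1$ arcs not tangent to $X$. A trajectory therefore meets $B$ finitely often. It consists of orbits of $\overline X$ in $M\setminus B$ and their limit points.

We also have a compactness property.

**(K)** *Trajectories in a compact set are equicontinuous, and their uniform limits are trajectories.*

Indeed, their projections are uniformly Lipschitz. Since $\pi|M$ has finite fibres, a connected set with small projection is small. The integral equation passes to uniform limits.

### 4.3. Sections

Suppose that at most one orbit arrives at each point of $B$ and at most one leaves it. This is automatic where $\overline X\ne0$. By (K), the trajectories then define a continuous partial flow $\phi_t$.

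Fix a small $\epsilon>0$. Let $\tau_+(p)$ and $\tau_-(p)$ be the times for which the trajectory of $p$ continues forward and backward, truncated at $\epsilon$. Both are upper semicontinuous, by (K).

A *section* is a closed set $Z\subset M$ with these properties:

- it contains $0$ and all passing points;
- it meets each trajectory at most once;
- each $p$ near $0$ equals $\phi_t(z)$ with $z\in Z$, where $(z,t)\to(0,0)$ as $p\to0$.

**Lemma 4.1.** *Let $g:(Z,0)\to(Z',0)$ be a homeomorphism between sections of two equations. Suppose that for each sign and each sequence $z_j\to z$ in $Z$,*
$$\tau_\pm(z_j)\to0\iff\tau'_\pm(gz_j)\to0.\tag{$*$}$$
*Then $g$ extends to a homeomorphism germ $M\to M'$ that preserves oriented trajectories.*

*Proof.* The map $(z,t)\mapsto\phi_t(z)$ is a continuous injection of the closed set $\{-\tau_-(z)\le t\le\tau_+(z)\}$. It therefore gives coordinates on $M$ near $0$. In these coordinates put $h(z,0)=(gz,0)$ and
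$$h(z,t)=\Bigl(gz,\ t\,\frac{\tau'_\pm(gz)}{\tau_\pm(z)}\Bigr)\qquad\text{for }\pm t>0.$$
Applying $(*)$ to constant sequences shows that $h$ is a bijection.

Let $(z_j,t_j)\to(z,t)$, say with $t_j\ge0$. We claim that every non-zero limit $\tau$ of $\tau_+(z_j)$ equals $\tau_+(z)$. If $\tau=\epsilon$, this follows from semicontinuity. Otherwise $\phi_\tau(z)$ lies in $B\setminus Z$, so it is not passing, and the trajectory ends there. The same holds for $\tau'_+$.

By $(*)$, along subsequences the two times either both tend to $0$ or both tend to their non-zero values at $z$ and $gz$. In either case $h(z_j,t_j)\to h(z,t)$. The inverse is treated in the same way. ∎

**Remark 4.1.** Suppose $g$ preserves $B$ and the types. Then $(*)$ holds for $\tau_+$ at $z$ in each of the following cases.

1. The point $z$ is an exit or dead. Then both times tend to $0$.
2. The point $z$ lies off $B$ or is a transversal entry. Then no trajectory ends near $z$ or $gz$.
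3. All exits and dead points near $z$ lie in $Z$, and likewise near $gz$. Then $\tau_+(z_j)\to0$ exactly when $z_j$ is eventually such a point.

The same is true for $\tau_-$, with entries and exits exchanged. In our applications, cases 1 and 2 leave only the passing points and the origin to be checked.

**Remark 4.2.** Let $\psi$ be continuous, vanish at $0$ and at all passing points, and increase along trajectories at a rate bounded away from zero. Then
$$Z_\psi=\{\psi=0\}\cup\{\psi>0,\ \tau_-=0\}\cup\{\psi<0,\ \tau_+=0\}$$
is a section. It consists of the unique point of each trajectory at which $|\psi|$ is least, and this point is reached from $p$ in time $O(|\psi(p)|)$. It is closed because, off $\{\psi=0\}$, every point of $B$ in our applications is dead or a transversal fold.

## 5. Normal forms of generic constrained differential equations with three parameters

### 5.1. Geometry of the catastrophes

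#### The cusp and the swallowtail

When these two are treated together, we exchange the names of $b$ and $c$ in the cusp. Then $V_x=P(x)+c$, with $P=x^3+ax$ or $P=x^4+ax^2+bx$.

Let $W$ be the set of parameters for which all roots of $V_x$ are real. It lies over the set $C$ of those $(a,b)$ for which all critical points of $P$ are real, and it is given there by
$$\chi_-(a,b)\le c\le\chi_+(a,b).$$
Here $-\chi_-$ is the local maximum value of $P$, and $-\chi_+$ is its largest local minimum value.

The two functions agree exactly on $\partial C$, where they equal $0$ for the cusp and $-a^2/12$ for the swallowtail. Extend both by these formulas outside $C$. Their Lipschitz constants near $0$ are arbitrarily small, because each partial derivative of a critical value is zero or a positive power of the critical point.

Assume $f_c(0)\ne0$. Then $c-\chi_\pm$ are monotone along every solution, at a rate bounded away from zero. So a solution crosses $W$ at most once, from an *incoming face* to an *outgoing face*. The outgoing face lies in $\{\psi=0\}$, where
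$$\psi=c-\chi_+\ \text{ if }f_c>0,\qquad \psi=\chi_--c\ \text{ if }f_c<0.\tag{5.1}$$

By (4.2), a fold is an exit if $f_cV_{xxx}>0$ and an entry otherwise. In particular, the folds over the incoming face are entries, and those over the outgoing face are exits.

**Lemma 5.1.**

1. *For the regular, fold, dual cusp and umbilic potentials, $\pi|M$ is injective, so there are no jumps.*
2. *For the cusp and the swallowtail with $f_c(0)\neq0$, jumps occur only over the outgoing face. Hence each solution jumps at most once.*

*Proof.* (1) Only the umbilics need an argument. Write $z=(x,y)$. Let $z_1\ne z_2$ be points of $M$ in one fibre, and put $d=z_2-z_1$. Since $H$ is affine in $z$, it is positive semidefinite on the segment joining them. Moreover,
$$0=\langle D_zV(z_2)-D_zV(z_1),d\rangle=\tfrac12d^T\bigl(H(z_1)+H(z_2)\bigr)d.$$
So $H(z_1)d=H(z_2)d=0$, whence $D_z^3V(d,d,\cdot)=0$. This is impossible, because the cubic part of $V$ has no repeated factor.

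(2) A jump needs two points of $M$ in one fibre, so it occurs over $W$. It cannot start at a non-degenerate minimum, so it occurs over one of the two faces. Just before the jump the solution is thus a trajectory, and no trajectory arrives at an entry. Only the outgoing face remains, including the edge it shares with the incoming face. ∎

#### The umbilics

In the coordinates $(x,y,a)$ on $S_V$, the hyperbolic and elliptic Hessians are
$$H=\begin{pmatrix}x&a\\a&y\end{pmatrix},\qquad H=\begin{pmatrix}a+x&-y\\-y&a-x\end{pmatrix}.$$
In both cases $M$ is the cone over a disc $D$ on which $\operatorname{tr}H$ is constant. The circle $\partial D$ is parametrized by the direction $\pm u$.

Write $v(0)=(f_b(0),f_c(0))=(v_1,v_2)$. The derivative of $-\operatorname{adj}(H)v$ in $(x,y)$ at the origin is, respectively,
$$\begin{pmatrix}0&-v_1\\-v_2&0\end{pmatrix},\qquad\begin{pmatrix}v_1&-v_2\\-v_2&-v_1\end{pmatrix}.\tag{5.2}$$
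When this matrix is invertible, $\operatorname{adj}(H)v$ vanishes on a smooth curve $\Gamma$ parametrized by $a$. There $\det H=0$, so $\overline X$ *vanishes along the whole of $\Gamma$*. The other two eigenvalues of $\overline X$ at $0$ are $\pm\sqrt{v_1v_2}$ and $\pm|v(0)|$ respectively. Their eigenvectors lie in $\{a=0\}$.

By (4.2), every point of $B\setminus\{0\}$ is a transversal fold, except on the following curves:

- the half of $\Gamma$ that lies in $M$, where $\langle u,v\rangle=0$;
- the rays of cusp points, where $D_z^3V(u,u,u)=0$. There is one in the hyperbolic case and there are three in the elliptic case.

These cusps are dual, since $\pi|M$ is injective. All these curves project to arcs tangent to the $a$-axis.

### 5.2. Main theorem

Call a point of $M$ *exceptional* if $\overline X$ vanishes there and one of the following holds:

- it is a cusp or a dual cusp;
- it is a fold, and the eigenvalues $0,\lambda_1,\lambda_2$ of $\overline X$ satisfy $\lambda_1\lambda_2(\lambda_1-\lambda_2)=0$.

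Each alternative imposes three conditions on the 3-manifold $S_V$. By Thom's transversality theorem, a residual set of CDEs has the following properties, and we call these CDEs *generic*.

- Theorem 2.1 applies, and the exceptional points are isolated.
- The zeros of $X$ in $M$ lie off $B$ and are hyperbolic.
- At swallowtail points, $f_c\ne0$.
- At hyperbolic umbilics, $f_bf_c(f_b-f_c)\ne0$.
- At elliptic umbilics, $f_c(3f_b^2-f_c^2)\ne0$.

The last two conditions make (5.2) invertible and keep $\Gamma$ away from the cusp directions.

**Theorem 5.1.** *At every non-exceptional point of $M$, a generic CDE with three parameters is topologically equivalent to one of the following nineteen normal forms, with the same potential.*

| $V$ | $X$ | Type |
|---|---|---|
| Regular | $\partial_a$ | flow-box |
| | $\pm(a\partial_a+b\partial_b+c\partial_c)$ | source, sink |
| | $a\partial_a\pm b\partial_b-c\partial_c$ | saddles |
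| Fold | $\pm\partial_a$ | exit, entry |
| | $(b\pm3x)\partial_a+\partial_b$ | folded nodes |
| | $-b\partial_a+\partial_b$ | folded saddle |
| | $(b+x)\partial_a+\partial_b$ | folded focus |
| Cusp | $\partial_b$ | passing |
| Dual cusp | $\partial_b$ | dead |
| Swallowtail | $\pm\partial_c$ | exit, entry |
| Hyperbolic umbilic | $\pm(2\partial_b+\partial_c)$ | exit, entry |
| | $\partial_b-\partial_c$ | dead |
| Elliptic umbilic | $\partial_c$ | dead |

**Remark 5.1.** The list in [1] needs correcting even at the umbilics. Its three umbilic forms have $X(0)=0$, so they admit a constant solution, which a generic umbilic does not. The argument in [1] treats the zero of $\overline X$ as isolated, whereas it lies on the curve $\Gamma$.

### 5.3. Proof of the main result

We divide the germs into classes, each containing a listed form, and show that any two germs in one class are equivalent. When there are no jumps, it suffices to match trajectories, and we may reverse time.

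#### Regular points

Here $\pi$ identifies $M$ with the parameter space. The flow-box and Hartman–Grobman theorems give the five forms.

#### The fold

If $f_a(0)\ne0$, apply Lemma 4.1 with $Z=B$ and $g=\mathrm{id}$.

If $f_a(0)=0$, change $(b,c)$ linearly and rescale $X$ so that $f_b\equiv1$ and $f_c(0)=0$. On $M=\{x\ge0\}$ we then have
$$\overline X=F\partial_x+2x\partial_b+2xf_c\partial_c,\qquad F=-f_a.$$
Put $k=F_x(0)$ and $m=F_b(0)$. The eigenvalues $\lambda_1,\lambda_2$ solve $\lambda^2-k\lambda-2m=0$, with eigenvectors $(\lambda,2,0)$.

Since the point is not exceptional, $m\neq0$ and $k^2+8m\neq0$. The zeros of $\overline X$ form a curve $\Gamma=\{x=0,\ b=\beta(c)\}$. Put $\psi=b-\beta(c)$. The remaining points of $B$ are entries where $m\psi>0$ and exits where $m\psi<0$.

*Focus: $k^2+8m<0$.* In the coordinates $(x,\psi,c)$, orbits of $\overline X$ turn around $\Gamma$ with angular speed bounded away from zero. None stays in $\{x>0\}$ forever, so the points of $\Gamma$ are dead.

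Let $Z$ be the closed half-plane of entries and dead points. It is a section, because $\tau_-(p)\to0$ as $p\to0$. Any homeomorphism between two such half-planes that fixes $0$ satisfies $(*)$, by Remark 4.1.

*Saddle: $m>0$.* By (A1), each point of $\Gamma$ has one stable and one unstable curve, both transverse to $B$. So exactly one orbit in $M$ arrives and exactly one leaves.

The section $Z_\psi$ equals $\{\psi=0\}\cup B$. The identity in the coordinates $(x,\psi,c)$ satisfies $(*)$, by case 3 of Remark 4.1. Note that $Z_\psi$ contains $B$ near a folded saddle for *any* smooth $\psi(\alpha)$ that vanishes on $\Gamma$ and has $X\psi>0$.

*Node: $m<0<k^2+8m$.* Reversing time if necessary, assume $k<0$. By (A1), the stable manifolds of the points of $\Gamma$ are the level sets of a first integral $I$, with $I=c$ on $\Gamma$ and $dI(0)=dc$. Use the coordinates $(x,t,I)$, where $t=b-\beta(I)$ is time.

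In each level set, the strong stable curve lies in $M$ as a graph $x=\sigma(t,I)$, $t\le0$, above the weak direction. Trajectories on or below this curve end at the node at $t=0$, since the points of $B$ with $t<0$ are entries. Trajectories above it miss the node, by (A2).

Fix small $\epsilon$ and $\delta$. For $|I|\le\delta$, label trajectories by $\theta\in[-2,\delta]$ as follows.

- For $-2\le\theta\le-1$, take the one that starts at $x=0$, $t=-\epsilon(\theta+2)$.
- For $-1\le\theta\le0$, take the one that starts at $x=(1+\theta)\sigma(-\epsilon,I)$, $t=-\epsilon$.
- For $0<\theta\le\delta$, take the one that runs from time $-\epsilon$ to the exit $x=0$, $t=\theta$.

Trajectories of the last kind lie above the strong stable curve, and by (K) they converge to it as $\theta\to0$. Thus $(\theta,I,t)$ parametrizes a neighbourhood of $0$ in $M$ continuously. Its domain is the compact set on which
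$$-\epsilon\min(1,\theta+2)\le t\le\max(\theta,0).$$
The parametrization is injective, except that for each $I$ it collapses $\{\theta\le0,\ t=0\}$ to a point. Neither the domain nor the collapsing depends on the equation. This gives the equivalence.

#### The dual cusp

The line of cusps is dead, and it divides $B$ into a half-plane of entries and a half-plane of exits. The argument for the focus applies unchanged.

#### The cusp and the swallowtail

Use the notation of Section 5.1 and fix the sign of $f_c(0)$. For the cusp, the symmetry $(x,c)\mapsto(-x,-c)$ lets us take it positive.

The function $\psi$ of (5.1) and the types of all points depend only on this sign. So *all equations in the class have the same section* $Z_\psi$. We take $g=\mathrm{id}$.

It remains to check $(*)$ when $z$ is a (non-dual) cusp point or the swallowtail point.

*Forward time.* Either $z$ is an exit, or all exits and dead points near $z$ lie over the outgoing face. Remark 4.1 covers both possibilities.

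*Backward time.* If $z$ is an entry, Remark 4.1 applies again. Suppose it is not. Over $W$, the set $M$ consists of two sheets, given by the smaller and the larger minimum. The entries and dead points near $z$ are the points over the incoming face that lie on one particular sheet and not on the other.

A trajectory crosses $W$ without changing sheet, in time $O(\chi_+-\chi_-)$. Hence $\tau_-(z_j)\to0$ exactly when $z_j$ eventually lies over the outgoing face, on that sheet and not on the other. This condition does not involve $X$, so $(*)$ holds.

Lemma 4.1 now gives a homeomorphism that preserves trajectories and fixes every point over the outgoing face. By Lemma 5.1, it fixes both ends of every jump. The possible jumps depend only on $V$, so it is an equivalence.

#### The hyperbolic umbilic with $v_1v_2<0$

The eigenvalues of (5.2) are imaginary, so orbits of $\overline X$ turn around $\Gamma$ with angular speed bounded away from zero. The point $(x(a),y(a),a)$ of $\Gamma$ satisfies $x(a)y(a)=a^2$. Hence $M$ misses the quadrant $\{x<x(a),\ y<y(a)\}$, and every point of $\Gamma\cap M$ is dead, including $0$.

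The curve $\Gamma\cap M$ and the cusp ray divide $B$ into a sector of entries and a sector of exits. The argument for the focus applies once more.

#### The remaining umbilics

The eigenvalues of (5.2) are now real, and the non-zero points of $\Gamma\cap M$ are folded saddles.

In the elliptic case the plane $\{a=0\}$ meets $M$ only at $0$. So $0$ is dead, by (A1).

In the hyperbolic case, symmetry and time reversal let us assume $v_1>v_2>0$. The stable eigenvector then points into the interior of $M$, while the unstable line meets $M$ only at $0$. So exactly one orbit arrives at $0$, and $0$ is an exit.

Choose a linear form $\ell(b,c)$ that is positive on $v(0)$. Put $\psi=\ell(b,c)-\chi(a)$, where $\chi(a)$ is the value of $\ell$ on $\Gamma$. Then $\psi$ vanishes on $\Gamma$ and $X\psi>0$. On $S_V$ we have $\psi=\psi_0+O(|a|^3)$, with $\psi_0$ a quadratic form in $(x,y,a)$.

Identify the slices $rD$ of the cone with $D$. As $r\to0$, we have $\psi/r^2\to\psi_0$ and $v\to v(0)$ smoothly. The curve $\{\psi_0=0\}$ is regular inside $D$, because $\pi$ is a local diffeomorphism there.

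Suppose that the zeros of $\psi_0$ on $\partial D$ are simple and avoid the cusps. By the implicit function theorem, the arcs $\{\psi=0\}$, their endpoints and the cusps then move continuously with $r$ and keep their arrangement. So $Z_\psi$, with its types, is homeomorphic to the cone over a graph in $D$. We check this supposition and show that the graph is the same throughout each class.

*Hyperbolic case.* Take $\ell=b+c$ and $D=\{x+y=1,\ xy\ge a^2\}$. Put $\rho=v_1/v_2+v_2/v_1>2$. To first order, $\Gamma$ is given by $x=av_1/v_2$, $y=av_2/v_1$. Hence
$$\psi_0=\bigl(\tfrac12\rho^2+\rho-1\bigr)a^2-\tfrac12(x^2+y^2)-a(x+y).$$
On $\partial D$ this factors as
$$2\psi_0=(\rho a-1)\bigl((\rho+2)a+1\bigr).$$
So $\psi_0$ has four simple zeros on $\partial D$. Its zero set is a hyperbola that misses $\{a=0\}$, so it joins these zeros by one arc in $\{a>0\}$ and one in $\{a<0\}$.

The cusp lies at $a=\frac12$, and $\Gamma$ lies at $a=1/\rho$, $x>y$. By (4.2), the entries form the short arc between them, on which $\psi_0>0$. This arrangement is the same for all $\rho>2$.

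*Elliptic case.* The potential is invariant under simultaneous rotation of $x+iy$ and $b+ic$ through $2\pi/3$, and under their simultaneous conjugation. So we may assume that $v(0)$ has argument $\varphi\in(0,\pi/3)$.

Take $\ell=c$ and $D=\{a=1,\ x^2+y^2\le1\}$. At the point $(\cos\theta,\sin\theta)$ of $\partial D$, we have $u=\sqrt2(\sin\frac\theta2,\cos\frac\theta2)$. There (4.2), with $v=v(0)$, is a positive multiple of
$$\sin(\tfrac\theta2+\varphi)\,\sin\tfrac{3\theta}2.$$
So the cusps lie at $\theta=0,\pm2\pi/3$, and $\Gamma$ lies at $\theta=-2\varphi\in(-2\pi/3,0)$.

On $D$, the function $\psi_0$ equals $y(x-1)$ minus a constant. Its derivative along $\partial D$ is $(\cos\theta-1)(2\cos\theta+1)$. It therefore has exactly two zeros on $\partial D$, both simple: one at $\Gamma$ and one in $(2\pi/3,4\pi/3)$. A single arc of a hyperbola joins them. This arrangement is the same for all $\varphi\in(0,\pi/3)$.

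In each class we thus obtain a type-preserving homeomorphism $g$ between the sections. Condition $(*)$ follows from Remark 4.1. At the folded saddles, case 3 applies, as noted above. At the elliptic origin, case 1 applies. At the hyperbolic origin, case 1 applies to $\tau_+$, and case 3 applies to $\tau_-$ because all entries and dead points lie in $Z_\psi$.

This completes the proof of Theorem 5.1. ∎

### 5.4. Repeated jumps and the failure of finite lists

**Theorem 5.2.**

1. *There is a non-empty open set of CDEs with three parameters, each having a point at which it is equivalent to none of the sixteen normal forms of [1].*
2. *Every dense set of CDEs with three parameters exhibits infinitely many pairwise inequivalent germs.*

So no choice of genericity conditions rescues the theorem of [1], and the exceptional points cannot all be absorbed into a longer finite list.

*Proof of (1).* The cusp and swallowtail forms of [1] have $X=\partial_b$ and $X=\partial_c$ respectively. The other fourteen have potentials covered by Lemma 5.1(1). So no solution of any of the sixteen forms jumps twice. A homeomorphism preserves the discontinuities of a curve, and Section 3 gives an open set of CDEs with repeated jumps arbitrarily near a point. ∎

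*Proof of (2).* We construct an invariant of the germs (3.1).

*Step 1: the limit system $r=0$.* Let $\mu\ge2$ and $w\ge0$. For $1\le\xi\le2$ we have $q\le1-2\mu$. On the other sheet,
$$q(-1,w)=2(\mu+1-w),\qquad q(-2,w)=2(2\mu-1-w).$$
The point $(\xi,w)=(-1,\mu+1)$ is a folded saddle. The jump from it lands at $\xi=2$, and the solution then reaches the fold at a point $(1,w_1)$. Integrating $d\log w/d\xi=(\xi^2-1)/q$ gives
$$\mu+1<w_1\le(\mu+1)\,e^{4/(6\mu-3)}.$$
Thus $w_1>2\mu-1$ for $\mu=2$, and $w_1<2\mu-1$ for large $\mu$. Let $\mu_0>2$ be the first value at which equality holds. From now on, $\mu$ is slightly less than $\mu_0$.

The flow has a quadratic tangency with the line $\xi=-2$ at $w=2\mu-1$, where $\xi_{ss}<0$. Followed backward, the trajectory through $(-2,w_1)$ therefore meets this line again, transversally, at some $w_2<w_1$. Moreover, $w_1-w_2\to0$ as $\mu\to\mu_0$. In other words, the jumps from $(1,w_1)$ and $(1,w_2)$ land on the same trajectory.

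Define a backward return map $T$ on the fold $\xi=1$. Flow back to $\xi=2$, undo the jump, flow back from $\xi=-1$ to $\xi=-2$, and undo the jump again. By concavity,
$$q\ge2(\mu-2)(-1-\xi)\qquad\text{for }-2\le\xi\le-1,\ w\le\mu+1.$$
So the restriction $T_0$ of $T$ to $r=0$ is defined on $[0,w_1]$. It is strictly increasing, continuous in $(\mu,w)$, and smooth for $w<w_1$. Also $T_0(w)<w$ for $w>0$, and $T_0'(0)=1/\Lambda$ with $\Lambda>1$.

By (A3), $\kappa=\lim\Lambda^jT_0^j$ is strictly increasing and continuous in $(\mu,w)$. Put
$$K=\frac{\kappa(w_1)}{\kappa(w_2)},\qquad \nu(\mu)=\frac{\log K}{\log\Lambda}.$$
Then $\nu$ is continuous and positive, and $\nu\to0$ as $\mu\to\mu_0$.

*Step 2: small $r>0$.* The folded saddles form two arcs that end at the origin. The symmetry $(x,b,c)\mapsto(-x,-b,-c)$ preserves the form (3.1) and exchanges the two arcs.

Start from the saddle with $\xi=-1$ at level $r$. The construction of Step 1 gives points $p_1(r)$ and $p_2(r)$ on the fold $\xi=1$. By transversality and (A1), these points and their $T$-iterates depend continuously on $r\ge0$.

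Near $(r,w)=(0,0)$, the map $T$ is smooth and has the form $(re^S,\ we^{-S}+O(r))$, with $e^{S(0,0)}=\Lambda$. By (A4), there are $C^1$ coordinates in which
$$T(\zeta,\omega)=(\Lambda\zeta,\ \omega/\Lambda),$$
with $\zeta/r$ continuous and positive. We claim that, for large fixed $N$,
$$\frac{\zeta(T^Np_2(r))}{\zeta(T^Np_1(r))}\to K\qquad\text{as }r\to0.\tag{5.3}$$
Along the finitely many arcs that join these two points, $c=rw$ changes by $O(r^2)$. So the ratio of their $r$-coordinates tends to $T_0^N(w_1)/T_0^N(w_2)$. The left side of (5.3) does not depend on $N$. Letting $N\to\infty$ and using the continuity of $\zeta/r$ proves the claim.

*Step 3: invariance.* Let $h$ be an equivalence between two such germs, and mark the data of the second with primes. The map $h$ preserves $M$, its boundary $B$, trajectories and jumps.

The folded saddles are the only points at which an arriving solution can either continue or jump. So $h$ preserves them. After applying the symmetry if necessary, it preserves the arc with $\xi=-1$.

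The points $p_i$ and the map $T$ are defined by making or undoing jumps, and by following trajectories forward to $B$ or backward to the first landing point of a jump. Hence $h$ respects these constructions.

For small $\zeta_0>0$, choose $r_j\to0$ with $\zeta(T^Np_1(r_j))=\Lambda^{-j}\zeta_0$. By (5.3),
$$T^{N+j}p_1(r_j)\to(\zeta_0,0),\qquad T^{N+j}p_2(r_j)\to(K\zeta_0,0).$$
The images of these orbits are the corresponding orbits of $T'$. They stay in its linearizing chart, because $h$ is continuous at the origin.

It follows that $h$ maps the half-axis $\omega=0$ into the half-axis $\omega'=0$. Its restriction $\eta$ is a continuous injection with $\eta(0)=0$, so it is increasing, and
$$\eta(K\zeta)=K'\eta(\zeta),\qquad\eta(\Lambda\zeta)=\Lambda'\eta(\zeta).$$
Thus, for positive integers $i$ and $j$, we have $K^i<\Lambda^j$ exactly when $K'^{\,i}<\Lambda'^{\,j}$. Hence $\nu=\nu'$.

By Section 3, a dense set of CDEs contains germs (3.1) with $\mu<\mu_0$ arbitrarily close to $\mu_0$. On these germs, $\nu$ takes infinitely many values. ∎

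## Appendix. Standard results

Besides Thom's theorems and the flow-box and Hartman–Grobman theorems, we use the following.

**(A1)** [11] Let a smooth vector field vanish on a curve, and suppose its other eigenvalues have non-zero real parts. Locally, the orbits that converge to a point $p$ of the curve form a manifold tangent to the stable eigenspace at $p$. These manifolds form a $C^k$ family, for every finite $k$. The same holds in backward time.

**(A2)** [12] At a smooth planar attracting node with distinct eigenvalues, the strong stable curve depends continuously on parameters. Every other non-constant orbit approaches the node tangent to the weak eigendirection.

**(A3)** (Koenigs) Let $f$ be a smooth germ with $f(0)=0$ and $0<f'(0)<1$. Then $f'(0)^{-j}f^j$ converges near $0$ to a strictly increasing function. The convergence is locally uniform in families that are continuous in the $C^2$ topology.

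**(A4)** [13] A $C^2$ diffeomorphism of the plane is $C^1$-conjugate to its linear part near a hyperbolic fixed point.
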